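\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\zl}[1]{z_{\rm L}^{#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}.}

\title[Blow-up of a critical norm]{A short proof of the blow-up of a critical norm for radial wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear wave equation, critical norm, scattering, blow-up, characteristics}
\subjclass[2020]{Primary 35L71; Secondary 35B40, 35B44}

\begin{document}

\begin{abstract}
We consider radial solutions of the wave equation on $\R^3$ with a focusing or defocusing power nonlinearity of degree $2m+1$, where $m>1$ and $m\neq2$. Duyckaerts and Yang proved that if such a solution does not scatter, then a scale-invariant weighted Sobolev norm tends to infinity at the maximal time of existence. We give a short, self-contained proof of this theorem, including the underlying Cauchy theory. It uses no profile decomposition and no classification of nonradiative solutions. The main step is a Gr\"onwall inequality in the radial variable for the oscillation in time of the solution.
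\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $m>1$ and $\iota\in\{\pm1\}$. We study real-valued radial solutions of
\begin{equation}\label{NLW}
(\partial_t^2-\Delta)u=\iota|u|^{2m}u,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
with $x\in\R^3$. The scaling $u\mapsto\lambda^{1/m}u(\lambda t,\lambda x)$ preserves the equation and the norm of $\dot H^{s_c}\times\dot H^{s_c-1}$, where $s_c=\frac32-\frac1m$.

When $m=2$, the focusing equation has stationary solutions in this space. They govern the dynamics of bounded radial solutions \cite{DKM13}. When $m\ne2$ there are none, and a radial solution whose critical norm stays bounded must scatter. This is due to Kenig and Merle \cite{KM} and to Duyckaerts, Kenig and Merle \cite{DKM14} for $m>2$, and to Shen \cite{Sh13} for $1<m<2$. For $m>2$, Duyckaerts and Roy \cite{DR} showed that a bound along one sequence of times is enough. Their proof introduced the scale-invariant norm
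\[
\|(u_0,u_1)\|_{\LL^m}=\Big(\int_0^\infty\big(|r\partial_ru_0|^m+|ru_1|^m\big)\,dr\Big)^{1/m}.
\]
Let $\LL^m$ be the completion, for this norm, of the pairs of smooth, radial, compactly supported functions. Duyckaerts and Yang \cite{DY} developed the Cauchy theory in $\LL^m$ and obtained the corresponding result in this space for all $m>1$, $m\neq2$. The three theorems below are theirs. Our contribution is a simpler proof.

\subsection{Strichartz estimate and local well-posedness}
For an interval $I$, set
\[
\|u\|_{S(I)}=\bigg(\int_I\Big(\int_0^\infty|u(t,r)|^{(2m+1)m}r^m\,dr\Big)^{1/m}dt\bigg)^{\frac1{2m+1}}.
\]

\begin{maintheo}\label{T1}
If $v$ solves the free wave equation and $\vec v(0)\in\LL^m$, then $\|v\|_{S(\R)}\le C\|\vec v(0)\|_{\LL^m}$.
\end{maintheo}

A \emph{solution} of \eqref{NLW} on $I$ is a function $u$ that satisfies Duhamel's formula, with $\vec u\in C^0(I,\LL^m)$ and $u\in S(J)$ for every compact interval $J\subset I$.

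\begin{maintheo}\label{T2}
Equation \eqref{NLW} is locally well-posed in $\LL^m$. Each $(u_0,u_1)\in\LL^m$ gives rise to a unique maximal solution, defined on an interval $(T_-,T_+)$. If $T_+<\infty$, then $\|u\|_{S([0,T_+))}=\infty$.
\end{maintheo}

\subsection{Blow-up of the critical norm}
The main theorem of \cite{DY} is the following.

\begin{maintheo}\label{T3}
Let $m>1$, $m\ne2$, and let $u$ be the maximal solution of \eqref{NLW} with data $(u_0,u_1)\in\LL^m$. Then either
\[
\lim_{t\to T_+}\|\vec u(t)\|_{\LL^m}=+\infty,
\]
or $T_+=+\infty$ and $u$ scatters: there is a free wave $u_{\rm L}$ with data in $\LL^m$ such that $\|\vec u(t)-\vec u_{\rm L}(t)\|_{\LL^m}\to0$ as $t\to+\infty$.
\end{maintheo}

The proof in \cite{DY}, which is the only earlier one we know, follows the channels of energy method of \cite{DKM11,DKM13,DR}. It requires a profile decomposition in the non-Hilbertian space $\LL^m$, a long-time perturbation theory, the construction of singular stationary solutions, and a rigidity theorem for solutions that send no energy outside wave cones. We need none of these. Apart from elementary analysis, we use only Hardy's inequalities and the Hardy--Littlewood maximal theorem.

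The argument runs as follows. Put $z=r^{1/m}u$, and fix a time $\tau$ close to $T_+$ at which the norm is at most $M$. In the region $|t-\tau|\le r$, each of the functions $(\partial_r\pm\partial_t)(ru)$ is the sum of a negligible linear term and an integral of the nonlinearity along a characteristic running towards larger $r$.
\begin{itemize}
\item In $\partial_t(ru)$ the two integrals are subtracted, so their contribution is controlled by the oscillation of $z$ in time. This gives a Gr\"onwall inequality in $r$ for that oscillation. Its coefficient is $|z(\tau,r)|^{2m}/r$, which has integral $O(M^{2m})$. Hence the oscillation is small at all radii, although $z$ is not assumed to be small.
\item In $\partial_r(ru)$ the two integrals are added. It follows that $u(\tau)$ almost solves the stationary equation. Since $m\neq2$, one integration by parts then shows that $z(\tau)$ is small, and the small data theory applies.
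\end{itemize}

Several ingredients have precedents. The idea of playing the two time directions against each other outside a cone is that of \cite{DKM11,DKM13}. Shen \cite[\S4.1]{Sh20} studies exactly nonradiative solutions by integrating along characteristics in regions where $z$ is small, and the proof of Proposition \ref{P:global} adapts an argument from there. For $m=2$, he has also estimated the distance to a sum of stationary solutions in terms of the radiation outside a cone \cite{Sh25}. Using the space variable as the evolution variable is classical in dimension one; see for instance \cite{SZ}. Lemma \ref{L:triangle} is a weighted pointwise estimate of the kind introduced by John \cite{John}. Lemma \ref{L:stat} is a stable version of the identity used in \cite{Sh13,DY} to exclude stationary solutions. The maximal function was applied to radial waves in \cite{KlMa} and in \cite{DY}; we combine it with Hedberg's splitting \cite{Hed} instead of interpolation. To our knowledge, the oscillation estimate for large solutions (Steps 2 and 3 of \S\ref{SS:key}) is new.

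Section \ref{S:LWP} contains the Cauchy theory. Section \ref{S:key} contains the main estimate, which applies both when $T_+$ is finite and when it is infinite. Section \ref{S:decay} provides the decay needed to verify its hypotheses, and Section \ref{S:end} completes the proof of Theorem \ref{T3}.

\subsection*{Notations}
We write $r=|x|$, $\vec u=(u,\partial_tu)$, and
\[
\gamma=1-\tfrac1m\in(0,1),\qquad N(a)=\iota|a|^{2m}a.
\]
The norm of $L^p(\R)$ is $\|\cdot\|_p$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $m$, unless a subscript indicates otherwise. \emph{Hardy's inequalities} state that the operators $h\mapsto\frac1r\int_0^rh$ and $h\mapsto\int_r^\infty h(\rho)\frac{d\rho}{\rho}$ are bounded on $L^m(0,\infty)$. The \emph{maximal theorem} states that $\mathcal Mg(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}|g|$ satisfies $\|\mathcal Mg\|_m\lesssim\|g\|_m$.

\section{Strichartz estimate and local well-posedness}\label{S:LWP}

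\subsection{Preliminaries}
For $g\in L^m(\R)$, $t\in\R$ and $r>0$, let
\[
\A g(t,r)=\frac1{2r}\int_{t-r}^{t+r}g(\sigma)\,d\sigma.
\]
This is a radial free wave, and $(\partial_r\pm\partial_t)(r\A g)=g(t\pm r)$.

\begin{lemma}\label{L:lin}
Let $g\in L^m(\R)$ and $v=\A g$.
\begin{enumerate}
\item[(a)] $r^{1/m}|v(t,r)|\le\|g\|_m$ and $\int_0^\infty|v(t,r)|^m\,dr\lesssim\|g\|_m^m$.
\item[(b)] $r^{1/m}v(t,r)\to0$ as $|t|+r+r^{-1}\to\infty$.
\item[(c)] For each $t$, the map $g\mapsto\vec v(t)$ is an isomorphism from $L^m(\R)$ onto $\LL^m$, and $\|\vec v(t)\|_{\LL^m}\approx\|g\|_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) follows from H\"older's and Hardy's inequalities. By (a) and density, it suffices to prove (b) when $g$ is bounded and supported in some interval $[-A,A]$. In that case $r^{1/m}|v|\le\min(r^{1/m}\|g\|_\infty,r^{-\gamma}\|g\|_1)$, and $v=0$ for $r<|t|-A$.

For (c), translate to $t=0$. A smooth, radial, compactly supported pair $(v_0,v_1)$ equals $\vec v(0)$ for $g(\pm r)=\partial_r(rv_0)\pm rv_1$. By Hardy's inequalities, the $L^m(dr)$ norm of $v_0$ is controlled both by that of $r\partial_rv_0$ and by that of $\partial_r(rv_0)$. Thus $\|(v_0,v_1)\|_{\LL^m}\approx\|g\|_m$. Every $g\in C_0^\infty(\R\setminus\{0\})$ with zero integral arises in this way, and such functions are dense in $L^m(\R)$ because $m>1$. Passing to completions gives (c).
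\end{proof}

\subsection{A refined Strichartz estimate}

\begin{proposition}\label{P:Str}
Let $g\in L^m(\R)$, let $I$ be a bounded interval, and let $R,B>0$. If $r^{1/m}|\A g|\le B$ on $I\times(0,R]$, then
\[
\|\A g\|_{S(I)}^{2m+1}\lesssim B^{m+1}\|g\|_m^m+\frac{|I|}{R}\,\|g\|_m^{2m+1}.
\]
\end{proposition}

\begin{proof}
Fix $t\in I$ and put $\mu=\mathcal Mg(t)$. For $r\le R$ we have $|\A g(t,r)|\le\min(\mu,Br^{-1/m})$. Splitting the integral at $r=(B/\mu)^m$ gives
\[
\int_0^R|\A g(t,r)|^{(2m+1)m}r^m\,dr\lesssim\mu^{m^2}B^{m(m+1)}.
\]
By Lemma \ref{L:lin}(a), the integral over $(R,\infty)$ is $\lesssim R^{-m}\|g\|_m^{(2m+1)m}$. Take $m$-th roots, integrate over $I$, and apply the maximal theorem.
\end{proof}

By Lemma \ref{L:lin} we may always take $B=\|g\|_m$. Letting $R\to\infty$ and then $I\uparrow\R$ proves Theorem \ref{T1}.

\subsection{Local well-posedness}
Let $\vec u\in C^0(I,\LL^m)$ and $w=ru$. Define $g\in C^0(I,L^m(\R))$ by
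\begin{equation}\label{defg}
g(t,t\pm r)=(\partial_r\pm\partial_t)w(t,r),\qquad r>0.
\end{equation}
Then $\|g(\tau)\|_m\approx\|\vec u(\tau)\|_{\LL^m}$, and $\A[g(\tau)]$ is the free wave with the same data as $u$ at time $\tau$. Put $f(t,r)=rN(u(t,|r|))$ for $r\in\R$. This function is odd in $r$, and
\begin{equation}\label{fnorm}
\int_I\|f(s)\|_m\,ds=2^{1/m}\|u\|_{S(I)}^{2m+1}.
\end{equation}
The free wave with data $(0,N(u(s)))$ at time $s$ is $\A[f(s,\cdot-s)]$. Duhamel's formula therefore reads
\begin{equation}\label{Duh}
w(t,r)=\frac12\int_{t-r}^{t+r}g(t,\sigma)\,d\sigma,\qquad
g(t,\sigma)=g(\tau,\sigma)+\int_\tau^tf(s,\sigma-s)\,ds.
\end{equation}

\begin{proposition}\label{P:LWP}
There is $\delta_0>0$ with the following property. If $\tau\in I$, $g_0\in L^m(\R)$ and $\|\A g_0\|_{S(I)}\le\delta_0$, then there is a unique solution $u$ on $I$ with $g(\tau)=g_0$, and $\|u\|_{S(I)}\le2\delta_0$.

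Moreover, if a maximal solution satisfies $\|u\|_{S([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters.
\end{proposition}

\begin{proof}
Let $\Phi(u)(t)=\A g_0(t)+\int_\tau^t\A[f(s,\cdot-s)](t)\,ds$. Theorem \ref{T1}, \eqref{fnorm}, and the inequalities of Minkowski and H\"older give $\Phi(0)=\A g_0$ and
\begin{equation}\label{contr}
\|\Phi(u)-\Phi(v)\|_{S(I)}\lesssim\big(\|u\|_{S(I)}^{2m}+\|v\|_{S(I)}^{2m}\big)\|u-v\|_{S(I)}.
\end{equation}
For small $\delta_0$, $\Phi$ is thus a contraction of the ball of radius $2\delta_0$ in $S(I)$, and its fixed point $u$ is Lipschitz in $g_0$. The second formula in \eqref{Duh} defines $g\in C^0(I,L^m)$, also Lipschitz in $g_0$, and the first formula holds. Differentiating it and using that $f$ is odd, we recover \eqref{defg}. Hence $\vec u\in C^0(I,\LL^m)$. Uniqueness among all solutions follows from \eqref{contr} on short intervals.

By Theorem \ref{T1}, the smallness assumption holds for any $g_0$ if $I$ is short enough. This yields the maximal solution. If $\|u\|_{S([0,T_+))}<\infty$, then by \eqref{fnorm} and \eqref{Duh}, $g(t)$ has a limit $g_\infty$ in $L^m$ as $t\to T_+$. If $T_+$ were finite, we could continue $u$ by solving from time $T_+$ with $g_0=g_\infty$. So $T_+=\infty$, and $u$ scatters to $\A g_\infty$ by Lemma \ref{L:lin}(c).
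\end{proof}

This also proves Theorem \ref{T2}.

\subsection{Small amplitudes outside a wave cone}
For a solution $u$ on $I$ and $\tau\in I$, set
\[
z=r^{1/m}u=r^{-\gamma}w,\qquad \zl\tau=r^{1/m}\A[g(\tau)].
\]
These functions are continuous on $I\times(0,\infty)$, and $f=r^{\gamma-2}N(z)$ for $r>0$. For $r>|t-\tau|$, let
\[
\Delta_\tau(t,r)=\{(s,\rho):\ s\text{ is between }\tau\text{ and }t,\ |\rho-r|\le|t-s|\}
\]
be the closed characteristic triangle with vertex $(t,r)$ and base at time $\tau$.

\begin{lemma}\label{L:triangle}
There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$, $\tau,t\in I$, $r>|t-\tau|$ and $\Delta=\Delta_\tau(t,r)$.
\begin{enumerate}
\item[(a)] If $|z|\le2\eps$ on $\Delta$, then $|z-\zl\tau|(t,r)\le\eps/2$.
\item[(b)] If $|\zl\tau|\le\eps$ on $\Delta$, then $|z|\le2\eps$ on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le|s-\tau|<\rho<2r$ on $\Delta$. Under the assumption of (a), \eqref{Duh} and the oddness of $f$ give
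\[
r^\gamma|z-\zl\tau|(t,r)\le\frac12\iint_\Delta|f|\lesssim\eps^{2m+1}\int_0^{2r}\rho^{\gamma-1}\,d\rho\lesssim\eps^{2m+1}r^\gamma,
\]
which proves (a). For (b), suppose $|z|\le2\eps$ on $\Delta\cap\{|s-\tau|\le\theta\}$, as is the case for $\theta=0$. Applying (a) at each point of this set improves the bound there to $3\eps/2$. By continuity the bound extends to all of $\Delta$.
\end{proof}

\section{Exterior estimate for solutions of the nonlinear equation}\label{S:key}
From now on $m\neq2$.

\subsection{Preliminaries on almost stationary solutions}
In the variable $s=\log r$, the stationary equation for $z$ is $z''+(1-\frac2m)z'-\frac\gamma mz+N(z)=0$. The function
\[
K(s)=\min\big(e^{s/m},e^{-\gamma s}\big)
\]
satisfies $K''+(1-\frac2m)K'-\frac\gamma mK=-\delta$, where $\delta$ is the Dirac mass at $0$. The next lemma is the only place where we use that $m\ne2$.

\begin{lemma}\label{L:stat}
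If $\|\phi\|_m+\|\phi\|_\infty\le M$, then $\|\phi\|_\infty^2\lesssim_M\|\phi-K*N(\phi)\|_\infty$.
\end{lemma}

\begin{proof}
Let $V=K*N(\phi)$ and $\eta=\|\phi-V\|_\infty$. Since $K,K'\in L^1$, the functions $N(\phi)$, $V$ and $V'$ have norm $O_M(1)$ in $L^2\cap L^\infty$. Also
\[
V''+\big(1-\tfrac2m\big)V'-\tfrac\gamma mV+N(V)=N(V)-N(\phi),
\]
so $V\in H^2(\R)$. Multiply by $V'$ and integrate. Three of the terms on the left are exact derivatives, and we are left with
\[
\big|1-\tfrac2m\big|\,\|V'\|_2\le\|N(V)-N(\phi)\|_2\lesssim\eta\,\big\||V|^{2m}+|\phi|^{2m}\big\|_2\lesssim_M\eta.
\]
Therefore $\|V\|_\infty^2\le2\|V\|_2\|V'\|_2\lesssim_M\eta$. Since $\|\phi\|_\infty\le\|V\|_\infty+\eta$ and $\eta\lesssim_M1$, the lemma follows.
\end{proof}

\subsection{Statement}
Let $u$ be a maximal solution for which the first alternative of Theorem \ref{T3} fails, and write $T=T_+\in(0,\infty]$. Since $L^m$ is reflexive, there are $M>0$, $g_*\in L^m(\R)$ and times $t_k\in(0,T)$ such that
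\begin{equation}\label{H}
t_k\to T,\qquad\|g(t_k)\|_m\le M,\qquad g(t_k)\rightharpoonup g_*\ \text{ weakly in }L^m(\R).
\end{equation}
We keep this setting in the rest of the paper. Given $0\le t_0<\tau<T$ and $R>0$, let
\[
D=\big\{(t,r):\ t_0\le t<T,\ \ |t-\tau|\le r,\ \ 0<r<R+T-t_0\big\}.
\]

\begin{proposition}\label{P:key}
There is $\eps_M>0$ with the following property. Let $0<\eps\le\eps_M$, and assume that $\|g(\tau)\|_m\le M$ and
\begin{align}
|z(t,r)|&\le\eps&&\text{if }(t,r)\in D\text{ and }r\ge\min(R,\,t-t_0,\,T-t),\label{A}\\
r^{1/m}\A\big[|g(t_0)|+|g_*|\big](t,r)&\le\eps&&\text{if }t\ge\tau\text{ and }0<r\le2R.\label{B}
\end{align}
Then $|\zl\tau(t,r)|\lesssim_M\eps$ whenever $t\ge\tau$ and $0<r\le R-(t-\tau)$.
\end{proposition}

Assumption \eqref{A} concerns only the outer part of $D$. It says nothing about points near the tip $(\tau,0)$.

\subsection{Proof of Proposition \ref{P:key}}\label{SS:key}
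Let $\tz=z$ on $D$ and $\tz=0$ elsewhere. Set $G_+=g(t_0)$, $G_-=g_*$, and
\[
\zeta(r)=\tz(\tau,r),\qquad\omega(r)=\sup_{|t-\tau|\le r}|\tz(t,r)-\zeta(r)|.
\]
The function $\omega$ is measurable, since the supremum can be restricted to rational values of $(t-\tau)/r$. For each $r_0>0$, the points of $D$ with $r_0\le r\le\min(R,T-t)$ lie in a compact subset of $[0,T)\times(0,\infty)$. Together with \eqref{A}, this shows that $\tz$ is bounded on $\{r\ge r_0\}$. We may therefore define
\[
H(r)=\int_r^\infty N(\zeta)\,\frac{d\rho}{\rho^{1+1/m}},\qquad
y(r)=r^{1/m}\int_r^\infty\big(|\zeta|^{2m}+\omega^{2m}\big)\,\omega\,\frac{d\rho}{\rho^{1+1/m}},
\]
and $y$ is locally Lipschitz on $(0,\infty)$. By Lemma \ref{L:lin}(a) at time $\tau$,
\begin{equation}\label{zeta}
\sup|\zeta|\le M,\qquad\int_0^\infty|\zeta|^m\,\frac{dr}r\lesssim M^m.
\end{equation}

\step{Step 1. Integration along characteristics}
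Let $(t,r)\in D$ with $r\le R$. The two half-lines $(s,\rho)=(t\mp(\rho-r),\rho)$, $\rho\ge r$, are contained in $\{|s-\tau|\le\rho\}$. They stay in $D$ exactly as long as $t_0\le s<T$.

Use the second formula in \eqref{Duh} at $\sigma=t+r$ between the times $t_0$ and $t$. Use it also at $\sigma=t-r$ between $t$ and $t_k$, recalling that $f$ is odd, and let $k\to\infty$. For fixed $t$ the integral term converges locally uniformly in $r$, because $\tz$ is bounded away from $r=0$. The term $g(t_k)$ converges weakly. We obtain, for each $t$ and almost every $r$ as above,
\[
g(t,t\pm r)=G_\pm(t\pm r)+\int_r^\infty N\big(\tz(t\mp(\rho-r),\rho)\big)\,\frac{d\rho}{\rho^{1+1/m}}.
\]
On both half-lines, $|N(\tz)-N(\zeta)|\lesssim(|\zeta|^{2m}+\omega^{2m})\omega$. Hence
\begin{equation}\label{main}
(\partial_r\pm\partial_t)w(t,r)=G_\pm(t\pm r)+H(r)+O\big(r^{-1/m}y(r)\big).
\end{equation}

\step{Step 2. The oscillation in time}
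We claim that
\begin{equation}\label{osc}
\omega(r)\lesssim\eps+y(r)\qquad\text{for all }r>0.
\end{equation}
If $r\ge R$, then $\omega(r)\le2\eps$ by \eqref{A}. Let $r<R$ and $|t-\tau|\le r$.

If $t\notin[t_0,T)$, then $r\ge\min(\tau-t_0,T-\tau)$. In this case $\tz(t,r)=0$, and $|\zeta(r)|\le\eps$ by \eqref{A}.

If $t\in[t_0,T)$, subtract the two identities \eqref{main}. The term $H$ cancels. Integrating in time from $\tau$ to $t$ and using \eqref{B}, we get
\[
|w(t,r)-w(\tau,r)|\lesssim\int_{\tau-2r}^{\tau+2r}\big(|G_+|+|G_-|\big)+r^\gamma y(r)\lesssim r^\gamma\big(\eps+y(r)\big).
\]
For fixed $t$ this holds for almost every $r\in[|t-\tau|,R)$, and so for every such $r>0$ by continuity. Dividing by $r^\gamma$ proves \eqref{osc}.

\step{Step 3. Gr\"onwall's inequality in the radial variable}
Let $Y=\eps+y$. For $r\ge R$ we have $y\lesssim\eps^{2m+1}$ by \eqref{A}, so $Y\le2\eps$ there if $\eps_M$ is small. Differentiating $y$ and using \eqref{osc}, we find $C_1=C_1(m)$ such that, almost everywhere,
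\[
-rY'\le\frac{\eps-Y}m+C_1\big(|\zeta|^{2m}+Y^{2m}\big)Y.
\]
Let $c=(2mC_1)^{-1/(2m)}$. Wherever $2\eps\le Y\le c$, we have $\frac{\eps-Y}m\le-\frac Y{2m}$ and $C_1Y^{2m+1}\le\frac Y{2m}$, and therefore
\[
-(\log Y)'\le C_1|\zeta|^{2m}/r.
\]
By \eqref{zeta}, the integral of the right-hand side over $(0,\infty)$ is at most $C_2M^{2m}$, with $C_2=C_2(m)$. Choose $\eps_M$ so that $2\eps_Me^{C_2M^{2m}}<c$. Then, as $r$ decreases from $R$, the function $Y$ can never exceed $2\eps e^{C_2M^{2m}}$. Thus $y\lesssim_M\eps$ everywhere, and \eqref{main} at $t=\tau$ becomes
\begin{equation}\label{attau}
g(\tau,\tau\pm r)=G_\pm(\tau\pm r)+H(r)+O_M\big(\eps r^{-1/m}\big)\qquad\text{for a.e. }r\le R.
\end{equation}

\step{Step 4. The stationary equation}
Add the two identities \eqref{attau} and integrate from $0$ to $r\le R$. By the first formula in \eqref{Duh} and by \eqref{B},
\[
\zeta(r)=r^{-\gamma}\int_0^rH+O_M(\eps).
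\]
This estimate at $r=R$ implies the same estimate for $r>R$, because $|\zeta|\le\eps$ and $|H|\lesssim\eps r^{-1/m}$ on $[R,\infty)$. By Fubini's theorem,
\[
r^{-\gamma}\int_0^rH=r^{-\gamma}\int_0^\infty\min(r,\rho)\,N(\zeta(\rho))\,\frac{d\rho}{\rho^{1+1/m}}=\int_0^\infty K\Big(\log\frac r\rho\Big)N(\zeta(\rho))\,\frac{d\rho}\rho.
\]
So $\phi(s)=\zeta(e^s)$ satisfies $\|\phi-K*N(\phi)\|_\infty\lesssim_M\eps$. Lemma \ref{L:stat} and \eqref{zeta} give $|\zeta|\lesssim_M\eps^{1/2}$. Consequently $|H(r)|\lesssim_M\eps r^{-1/m}$ for all $r>0$.

\step{Step 5. Conclusion}
Inserting this bound in \eqref{attau}, we obtain
\[
|g(\tau,\sigma)|\lesssim_M|G_+(\sigma)|+|G_-(\sigma)|+\eps|\sigma-\tau|^{-1/m}\qquad\text{for a.e. }\sigma\in[\tau-R,\tau+R].
\]
If $t\ge\tau$ and $0<r\le R-(t-\tau)$, then $[t-r,t+r]\subset[\tau-R,\tau+R]$. The integral of $|\sigma-\tau|^{-1/m}$ over any interval of length $2r$ is $O(r^\gamma)$. Integrating over $[t-r,t+r]$ and using \eqref{B} gives $r^\gamma|\zl\tau(t,r)|\lesssim_M\eps r^\gamma$. \qed

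\section{Decay of the amplitude outside a wave cone}\label{S:decay}
The two propositions of this section will give assumption \eqref{A}. Both are proved under \eqref{H}.

\subsection{The finite time case}

\begin{proposition}\label{P:finite}
If $T<\infty$, then $\displaystyle\lim_{r\to0}\ \sup_{T-r\le t<T}|z(t,r)|=0$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\eps_0$. By Lemma \ref{L:lin}(b), there is $h\in(0,T)$ such that $\rho^{1/m}|\A g_*(s,\rho)|\le\eps/2$ for all $s$ and all $\rho\le2h$. Fix $(t,r)$ with $0<T-t<r\le h$. The triangle $\Delta_T(t,r)$ is a compact subset of $\{0<\rho\le2h\}$. On it, $\zl{t_k}$ converges pointwise to $\rho^{1/m}\A g_*$ by \eqref{H}. The convergence is uniform, since these functions are equicontinuous there by H\"older's inequality.

For large $k$ we thus have $|\zl{t_k}|\le\eps$ on $\Delta_{t_k}(t,r)\subset\Delta_T(t,r)$. Lemma \ref{L:triangle}(b) gives $|z(t,r)|\le2\eps$. By continuity this also holds when $T-t=r$.
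\end{proof}

\subsection{The global case}

\begin{proposition}\label{P:global}
If $T=\infty$, then $\displaystyle\lim_{r\to\infty}\ \sup_{0\le t\le r+a}|z(t,r)|=0$ for every $a\ge0$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\eps_0/4$. By Lemma \ref{L:lin}(b), there is $A>0$ such that $|\zl0|\le\eps$ for $r\ge A$. Lemma \ref{L:triangle}(b) gives $|z|\le2\eps$ on $\Omega=\{t\ge0,\ r\ge t+A\}$. Lemma \ref{L:triangle}(a) then gives $|\zl{t_k}|\le3\eps$ on $\Omega\cap\{t\ge t_k\}$.

Let $b=A+a$, and for $t_k>a$ let $\Omega_k=\{t\ge t_k,\ r\ge t-a\}$. If $(t,r)\in\Omega_k$, then $(t,r+b)\in\Omega$. By H\"older's inequality and \eqref{H},
\[
r^\gamma|\zl{t_k}(t,r)|\le(r+b)^\gamma|\zl{t_k}(t,r+b)|+Mb^\gamma\le3\eps(r+b)^\gamma+Mb^\gamma.
\]
Since $r\ge t_k-a$ on $\Omega_k$, we can fix $k$ so large that $|\zl{t_k}|\le4\eps$ on $\Omega_k$. This set contains $\Delta_{t_k}(t,r)$ for each of its points $(t,r)$, so $|z|\le8\eps$ on $\Omega_k$ by Lemma \ref{L:triangle}(b). Finally, every point with $0\le t\le r+a$ and $r\ge t_k+A$ lies in $\Omega\cup\Omega_k$.
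\end{proof}

\section{Proof of the dichotomy}\label{S:end}
To prove Theorem \ref{T3}, we assume \eqref{H} and show that $T=\infty$ and that $u$ scatters. In both parts, $\eps\in(0,\eps_M]$ is a small number depending only on $m$ and $M$, and $\tau=t_k$ with $k$ large.

\subsection{Scattering}
Suppose that $T=\infty$, and take $t_0=0$. For large $\tau$, Lemma \ref{L:lin}(b) shows that \eqref{B} holds for every $R$. A point of $D$ with $r\ge t$ satisfies $r\ge\tau/2$. So for large $\tau$ we have $|z|\le\eps$ at all such points, by Proposition \ref{P:global} with $a=0$.

Fix such a $\tau$. By Proposition \ref{P:global} with $a=\tau$, we also have $|z|\le\eps$ on $D\cap\{r\ge R\}$ for all large $R$. Hence \eqref{A} holds for all large $R$, and Proposition \ref{P:key} gives $|\zl\tau|\lesssim_M\eps$ on $[\tau,\infty)\times(0,\infty)$. Proposition \ref{P:Str}, in which we let $R\to\infty$ and then $I\uparrow[\tau,\infty)$, yields
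\[
\|\A[g(\tau)]\|_{S([\tau,\infty))}^{2m+1}\lesssim_M\eps^{m+1}.
\]
If $\eps$ is small enough, Proposition \ref{P:LWP} shows that $\|u\|_{S([\tau,\infty))}\le2\delta_0$ and that $u$ scatters.

\subsection{Global existence}
Suppose, for a contradiction, that $T<\infty$. By Proposition \ref{P:finite}, there is $h\in(0,T/2)$ such that
\begin{equation}\label{ext}
|z(t,r)|\le\eps/2\qquad\text{for }0<T-t\le r\le2h.
\end{equation}
Take $t_0=T-h$. By Lemma \ref{L:lin}(b), we can fix $R\in(0,h/4]$ such that \eqref{B} holds for every $\tau$. Let $\tau\ge T-R/2$.

We check \eqref{A}. All points of $D$ have $r<2h$, so those with $r\ge T-t$ are covered by \eqref{ext}. Those with $r\ge t-t_0$ satisfy $2r\ge\tau-t_0\ge h/2$, and hence $r\ge R$. It remains to consider the points of $D$ with $R\le r<T-t$. For these, both $(t,r)$ and $(T-r,r)$ lie in the compact set $[t_0,T-R]\times[R,h]$, and their distance is $T-r-t\le T-\tau$. Since $z$ is uniformly continuous on that set, \eqref{ext} gives $|z(t,r)|\le\eps$ once $\tau$ is close enough to $T$.

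Proposition \ref{P:key} now gives $|\zl\tau|\lesssim_M\eps$ on $[\tau,T]\times(0,R/2]$. By Proposition \ref{P:Str},
\[
\|\A[g(\tau)]\|_{S([\tau,T])}^{2m+1}\lesssim_M\eps^{m+1}+\frac{T-\tau}R.
\]
Recall that $R$ does not depend on $\tau$. Choosing first $\eps$ small and then $k$ large, we make this norm at most $\delta_0$. Proposition \ref{P:LWP} gives $\|u\|_{S([\tau,T))}\le2\delta_0$, which contradicts Theorem \ref{T2}. Hence $T=\infty$, and Theorem \ref{T3} is proved. \qed

\end{document}
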